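\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=1.3in,right=1.3in,top=1.4in,bottom=1.4in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linktoc=all,linkcolor=red,citecolor=blue}

\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcE}{\mathcal{E}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}


\begin{document}
\title[Log abundance for K\"ahler threefolds via two-forms]{Log Abundance for Compact K\"ahler threefolds via holomorphic two-forms}
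\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Das and Ou that, for a log canonical compact K\"ahler threefold pair, a nef log canonical divisor of numerical dimension $2$ is semi-ample. As they do, we take as known the projective case, non-vanishing, and the case of positive Kodaira dimension. The remaining case is settled on a single log resolution, without orbifolds, Chern class inequalities or the Minimal Model Program. We show that the divisor contains a surface of algebraic dimension one, and we use a holomorphic two-form to move the curves of this surface off the divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The abundance conjecture predicts that every minimal model produced by the Minimal Model Program (MMP) carries a fibration defined by its pluricanonical forms. For projective threefolds this is due to Miyaoka and Kawamata (see \cite{Miy88, Kaw92, Kol92}), and Keel, Matsuki and McKernan extended it to pairs.

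\begin{theorem}[{\cite{Kol92, KMM94}}]
\label{thm:projective}
Let $(Y,\Gamma)$ be a projective $\mbQ$-factorial dlt threefold pair with $\kappa(Y,K_Y+\Gamma)\ge 0$. Then $(Y,\Gamma)$ has a log minimal model $(Y',\Gamma')$, and $K_{Y'}+\Gamma'$ is semi-ample.
\end{theorem}

For compact K\"ahler threefolds, minimal models were constructed in \cite{HP16}, non-vanishing for terminal minimal models was proved in \cite{DP03}, and abundance was studied in \cite{CHP16, CHP23}. In the first of their two articles on the subject, Das and Ou obtained the following result for pairs.

\begin{theorem}[{\cite[Theorem 1.1]{DO1}}]
\label{thm:known}
Let $(X,\Delta)$ be a lc compact K\"ahler threefold pair with $K_X+\Delta$ nef.
\begin{enumerate}
\item We have $\kappa(X,K_X+\Delta)\ge 0$.
\item If $\kappa(X,K_X+\Delta)>0$, then $K_X+\Delta$ is semi-ample.
\item If $\nu(X,K_X+\Delta)\ne 2$, then $K_X+\Delta$ is semi-ample.
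\end{enumerate}
\end{theorem}

What remains is to rule out $\kappa=0$ when $\nu=2$ and $X$ is not algebraic. This is the subject of their second article \cite{DO2}. Our purpose is to give a short proof of its main theorem.

\begin{theorem}
\label{thm:main}
Let $(X,\Delta)$ be a lc compact K\"ahler threefold pair. If $K_X+\Delta$ is nef and $\nu(X,K_X+\Delta)=2$, then $K_X+\Delta$ is semi-ample.
\end{theorem}

We first recall the existing approaches. The proof in \cite{DO2} follows Kawamata and rests on a lower bound for an Euler characteristic. It needs several runs of the MMP, an orbifold model, a Bogomolov--Gieseker inequality on that model, a comparison between orbifold and ordinary Chern classes, the generic nefness of logarithmic cotangent sheaves, and a semi-ampleness result for slc surfaces. The Bogomolov--Gieseker inequality has since been proved on klt K\"ahler threefolds themselves \cite{Ou24, GP25}, which gives another way to carry out the same plan. Arguments avoiding it are known when $X$ already has a fibration: see \cite{CHP23} for terminal threefolds that are not simple, and \cite{Jia26} for klt pairs of positive algebraic dimension.

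A second approach appears in the recent preprints \cite{OAI26a, OAI26b, OAI26c}. The last of these treats compact K\"ahler spaces of any dimension, assuming logarithmic Iitaka subadditivity. There one passes to a nef dlt model, proves semi-ampleness on the whole reduced boundary, and lifts fibers of the boundary to all infinitesimal orders by means of root constructions and Hodge modules. In the projective setting, the passage from non-vanishing to abundance can also be made with an extension theorem of Cao and P\u{a}un, see \cite{HJL26}.

Both approaches also apply to projective varieties. Our proof is shorter because it uses the failure of projectivity as a hypothesis. Theorem \ref{thm:main} will follow by applying the next statement to a log resolution.

\begin{theorem}
\label{thm:smooth}
Let $Y$ be a smooth compact K\"ahler threefold which is not projective. Let $D$ be an effective nef $\mbQ$-divisor on $Y$ with smooth irreducible components and with $D^2\neq 0$ in $H^4(Y,\mbQ)$. Assume that $K_Y\sim_{\mbQ}G$ for a $\mbQ$-divisor $G$ in which every component of $D$ has coefficient $>-1$. Then $\kappa(Y,D)=2$.
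\end{theorem}

The proof has two ingredients.
\begin{enumerate}
\item Some component $S$ of $D$ has algebraic dimension one (Proposition \ref{prop:criterion}). This is linear algebra in $H^2(Y,\mbQ)$, combined with a bigness criterion of Popovici. The surface $S$ is then fibered over a curve and has no multisection, so a general fiber $F$ meets no other component of $D$ or $G$.
\item Near $F$ there are two holomorphic functions whose common level sets are compact curves (Proposition \ref{prop:curves}). Indeed, the kernel of a suitable holomorphic $2$-form $\sigma$ is a foliation transverse to $S$ along $F$. The first function is the equation of $F$ in $S$, extended constantly along the leaves. To get the second, we divide a root of a pluricanonical form by $\sigma$, integrate along the leaves starting from $S$, and take a power.
\end{enumerate}
These curves are disjoint from $D$, so $D$ descends to the surface parametrizing them, where it is big.

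This last descent is taken from the first case treated by Campana, H\"oring and Peternell in \cite{CHP23}. The aim of moving subvarieties out of a pluricanonical divisor goes back to Miyaoka \cite{Miy88}, and it is also the strategy of \cite{OAI26c}. Holomorphic $2$-forms on non-algebraic threefolds, and the foliations they define, were used in \cite{CP00, Bru06, CDV14}. Projectivity criteria involving positive rational classes of type $(2,2)$ were studied in \cite{OP04}. To our knowledge, Propositions \ref{prop:criterion} and \ref{prop:curves} are new.

We do not reprove Theorems \ref{thm:projective} and \ref{thm:known}, which are inputs of \cite{DO2} as well. They enter only in the deduction of Theorem \ref{thm:main} from Theorem \ref{thm:smooth}. The proof of Theorem \ref{thm:smooth} uses no result of the MMP, and nothing from \cite{DO2} is used anywhere. Together with (3) of Theorem \ref{thm:known}, we recover log abundance in dimension three.

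\begin{corollary}
\label{cor:abundance}
For a lc compact K\"ahler threefold pair $(X,\Delta)$, if $K_X+\Delta$ is nef, then it is semi-ample.
\end{corollary}

Section \ref{section:pre} fixes the notation and states the other results that we quote. The two ingredients are proved in Sections \ref{section:criterion} and \ref{section:curves}, and they are put together in Section \ref{section:proof}.

\section{Preliminaries}
\label{section:pre}

\subsection{Notation}

A pair $(X,\Delta)$ consists of a normal irreducible complex space $X$ and an effective $\mbQ$-divisor $\Delta$ such that $K_X+\Delta$ is $\mbQ$-Cartier. We follow \cite{KM98} for singularities of pairs. If $L$ is nef on a compact K\"ahler threefold $(X,\omega)$, its numerical dimension $\nu(X,L)$ is the largest $k$ with $L^k\cdot\omega^{3-k}>0$. We write $a(X)$ for the algebraic dimension of $X$. On a manifold $Y$, the relation $K_Y\sim_{\mbQ}G$ means that, for some integer $m>0$, the divisor $mG$ is the divisor of a meromorphic section of $\omega_Y^{\otimes m}$.

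Let $Y$ be a compact K\"ahler manifold. A $\mbQ$-divisor or a holomorphic form is denoted by the same letter as its cohomology class. Products of classes are cup products, and classes of top degree are identified with numbers. The Hodge components of a class $x$ are denoted by $x^{p,q}$. A \emph{Hodge class} is a rational class of some type $(p,p)$. All Hodge structures are rational, and they are not assumed to be polarizable. A real $(1,1)$-class is \emph{nef} if it is a limit of K\"ahler classes, and \emph{big} if it contains a K\"ahler current.

\subsection{Compact K\"ahler manifolds}

Besides basic Hodge theory, we use the following three facts.

\begin{theorem}
\label{thm:tools}
Let $Y$ be a compact K\"ahler manifold of dimension $n$.
\begin{enumerate}
\item \textup{\cite[Theorem 1.1]{Pop16}} If $\alpha$ and $\beta$ are nef classes such that $\alpha^n>n\,\alpha^{n-1}\cdot\beta$, then $\alpha-\beta$ is big.
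\item \textup{\cite{JS93, Moi66}} If some Hodge class in $H^2(Y,\mbQ)$ is big, then $Y$ is Moishezon, and hence projective.
\item \textup{\cite{Fuj78}} The irreducible components of the reduced Douady space of $Y$ are compact.
\end{enumerate}
\end{theorem}

\subsection{Compact K\"ahler surfaces}

The next lemma is a standard consequence of the classification of surfaces, for which we refer to \cite[Chapters IV and VI]{BHPV04}.

\begin{lemma}
\label{lemma:surfaces}
Let $S$ be a smooth compact K\"ahler surface.
\begin{enumerate}
\item If $a(S)=1$, then there is a morphism $f\colon S\to C$ onto a smooth curve, with connected fibers, which contracts every irreducible curve of $S$.
\item If $a(S)\neq 1$, then $H^2(S,\mbQ)/\NS(S)_{\mbQ}$ is a direct sum, possibly empty, of simple Hodge structures with nonzero $(2,0)$-part.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $f$ be the algebraic reduction, which is a morphism, and let $F$ be a fiber. If a curve $B$ dominated $C$, then $(B+kF)^2>0$ for $k\gg 0$, and $S$ would be projective.

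For (2), suppose first that $a(S)=2$. Then $S$ is projective, so $H^2(S,\mbQ)$ is polarizable and is a direct sum of simple Hodge structures. Those with zero $(2,0)$-part add up to $\NS(S)_{\mbQ}$.

Now suppose that $a(S)=0$. Blowing up a point does not change the quotient in (2), so we may assume that $S$ is a K3 surface or a torus. Then every nonzero $e\in\NS(S)$ has $e^2<0$. Otherwise, on a K3 surface one of $\pm e$ would have two independent sections by Riemann--Roch. On a torus, one of $\pm e$ would be a semipositive Hermitian form, and would polarize a quotient torus of positive dimension. Both contradict $a(S)=0$.

Thus the quotient in (2) is isomorphic to $T=\NS(S)_{\mbQ}^{\perp}$. This space contains no nonzero Hodge class, and the intersection form is nondegenerate on it. Since $h^{2,0}(S)=1$, any nonzero Hodge substructure $T'\subseteq T$ has $(2,0)$-part equal to $H^{2,0}(S)$. The orthogonal complement of $T'$ in $T$ then consists of Hodge classes, so it is zero. Hence $T'=T$, and $T$ is simple.
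\end{proof}

\section{A criterion for projectivity}
\label{section:criterion}

In this section we prove the following proposition, in which the canonical class plays no role.

\begin{proposition}
\label{prop:criterion}
Let $Y$ be a smooth compact K\"ahler threefold. Let $D$ be an effective nef $\mbQ$-divisor on $Y$ with $D^2\ne 0$, whose irreducible components $S_1,\dots,S_r$ are smooth. If $a(S_i)\neq 1$ for all $i$, then $Y$ is projective.
\end{proposition}

We begin with the consequences of nefness that we need.

\begin{lemma}
\label{lemma:nef}
Let $(Y,\omega)$ be a smooth compact K\"ahler threefold, and let $D$ be a nef $\mbQ$-divisor with $D^2\ne 0$. Then $D^2\cdot\omega>0$, and the following properties hold.
\begin{enumerate}
\item If $u$ is a real $(1,1)$-class with $u\cdot D=0$ and $u^2=0$, then $u=0$.
\item If $D^2\cdot\beta>0$ for some Hodge class $\beta\in H^2(Y,\mbQ)$, then $Y$ is projective.
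\item If $\sigma$ is a nonzero holomorphic $2$-form with $\sigma\cdot D=0$, then the class $\sigma\cdot\overline{\sigma}$ is a positive multiple of $D^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The linear form $\beta\mapsto D^2\cdot\beta$ on $H^{1,1}(Y,\mbR)$ is nonzero by Poincar\'e duality. It is nonnegative on the K\"ahler cone, which is open, so $D^2\cdot\omega>0$. By the Hodge index theorem, the form $(x,y)\mapsto x\cdot y\cdot\omega$ on $H^{1,1}(Y,\mbR)$ is therefore negative definite on the orthogonal complement of $D$. This gives (1).

Let $\beta$ be any real $(1,1)$-class with $D^2\cdot\beta>0$, and write $\beta=\omega_1-\omega_2$ as a difference of K\"ahler classes. Since $D^3\ge 0$, we have
\[
(tD+\omega_1)^3-3(tD+\omega_1)^2\cdot\omega_2=t^3D^3+3t^2D^2\cdot\beta+O(t)>0
\]
for $t\gg0$. By (1) of Theorem \ref{thm:tools}, the class $tD+\beta$ is then big. Taking $t$ to be an integer, we obtain (2) from (2) of Theorem \ref{thm:tools}.

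For (3), note that $\sigma\wedge\overline{\sigma}$ is a smooth closed positive $(2,2)$-form, so it pairs nonnegatively with every big class. For $\beta$ as above and $t\gg0$, it follows that
\[
\sigma\cdot\overline{\sigma}\cdot\beta=\sigma\cdot\overline{\sigma}\cdot(tD+\beta)\ge 0.
\]
A linear form which is nonnegative on the half-space $\{\beta : D^2\cdot\beta>0\}$ is proportional to $\beta\mapsto D^2\cdot\beta$. By Poincar\'e duality, $\sigma\cdot\overline{\sigma}=\lambda D^2$ for some real $\lambda$. Finally $\lambda>0$, because $\sigma\cdot\overline{\sigma}\cdot\omega>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Set $V=H^2(Y,\mbQ)$ and $\ell(x)=D^2\cdot x$. By (2) of Lemma \ref{lemma:nef}, it suffices to find a Hodge class $\beta\in V$ with $\ell(\beta)=1$. We look for it in the Hodge substructure
\[
W=\{x\in V \ :\ x|_{S_i}\in\NS(S_i)_{\mbQ}\ \text{ for all } i\}.
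\]

\textit{Step 1.} We show that
\begin{equation}
\label{eqn:detect}
\text{a Hodge class $\gamma\in H^4(Y,\mbQ)$ with $\gamma\cdot W=0$ is zero.}
\end{equation}
The quotient $V/W$ embeds in $\bigoplus_i H^2(S_i,\mbQ)/\NS(S_i)_{\mbQ}$. By (2) of Lemma \ref{lemma:surfaces}, the latter is a direct sum of simple Hodge structures with nonzero $(2,0)$-part, and hence so is $V/W$. The class $\gamma$ induces a linear form on $V/W$, whose kernel is a Hodge substructure with the same $(2,0)$-part as $V/W$. This kernel must contain every simple summand. Thus $\gamma\cdot V=0$, and $\gamma=0$.

Applying \eqref{eqn:detect} to $D^2\neq 0$, we find $\alpha\in W$ with $\ell(\alpha)=1$. Then
\[
W=\mbQ\alpha\oplus W_0, \qquad\text{where } W_0=W\cap\ker\ell.
\]

\textit{Step 2.} We compute products with a class $\sigma\in W^{2,0}$. Each restriction $\sigma|_{S_i}$ is both of type $(2,0)$ and of type $(1,1)$, so it vanishes. Hence $\sigma\cdot S_i=0$ for all $i$, and $\sigma\cdot D=0$. By (3) of Lemma \ref{lemma:nef} and the polarization identity, there is a positive definite Hermitian form $\langle\ ,\ \rangle$ on $W^{2,0}$ such that $\sigma\cdot\overline{\tau}=\langle\sigma,\tau\rangle D^2$ for all $\sigma,\tau\in W^{2,0}$.

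For $x,y\in W$, comparing types gives $\sigma\cdot x\cdot y=\sigma\cdot x^{0,2}\cdot y^{1,1}+\sigma\cdot y^{0,2}\cdot x^{1,1}$. Therefore
\begin{equation}
\label{eqn:cubic}
\sigma\cdot x\cdot y=\langle\sigma,x^{2,0}\rangle\,\ell(y)+\langle\sigma,y^{2,0}\rangle\,\ell(x).
\end{equation}
Consider the rational subspace
\[
N=\{u\in W\ :\ u\cdot D=0 \ \text{ and }\ u\cdot x\cdot y=0 \text{ for all } x,y\in W_0\}\subseteq W_0.
\]
Its complexification $N_{\mbC}$ is cut out in $W_{\mbC}$ by the same equations. By \eqref{eqn:cubic}, we thus have $W^{2,0}\subseteq N_{\mbC}$.

\smallskip
\textit{Step 3.} We show that the rational bilinear form $(u,v)\mapsto\alpha\cdot u\cdot v$ is nondegenerate on $N$. Let $u\in N$ satisfy $\alpha\cdot u\cdot v=0$ for all $v\in N$, hence for all $v\in N_{\mbC}$. For $v=u^{2,0}$, equation \eqref{eqn:cubic} gives $\langle u^{2,0},u^{2,0}\rangle=0$. So $u$ is a Hodge class. For $v=u$ we get $u^2\cdot\alpha=0$, while $u^2\cdot W_0=0$ by the definition of $N$. Now \eqref{eqn:detect} shows that $u^2=0$, and (1) of Lemma \ref{lemma:nef} shows that $u=0$.

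\smallskip
\textit{Step 4.} By Step 3, there is some $u\in N$ such that $2\alpha\cdot u\cdot v=-\alpha^2\cdot v$ for all $v\in N$. Let $\beta=\alpha+u\in W$. Then $\ell(\beta)=1$. Since $u^2\cdot N=0$, we have
\[
\beta^2\cdot v=\alpha^2\cdot v+2\alpha\cdot u\cdot v+u^2\cdot v=0 \quad\text{for all } v\in N_{\mbC}.
\]
For $v=\beta^{2,0}$, equation \eqref{eqn:cubic} turns this into $2\langle\beta^{2,0},\beta^{2,0}\rangle=0$. Hence $\beta$ is a Hodge class, as required.
\end{proof}

\section{Construction of compact curves}
\label{section:curves}

We now show that a surface of algebraic dimension one gives rise to a two-parameter family of curves in its complement.

\begin{proposition}
\label{prop:curves}
Let $Y$ be a smooth compact K\"ahler threefold, and let $S\subseteq Y$ be a smooth surface with $a(S)=1$. Assume that $K_Y\sim_{\mbQ}G$ for a $\mbQ$-divisor $G$ in which $S$ has coefficient $>-1$. Then, for any $\mbQ$-divisor $D$ on $Y$, there is a nonempty Euclidean open subset of $Y\setminus\Supp D$ which admits a proper holomorphic submersion with connected fibers onto a ball in $\mbC^2$.
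\end{proposition}

The proof rests on the following local computation, whose point is the uniqueness of the solutions.

\begin{lemma}
\label{lemma:local}
Let $(y\in S\subseteq Y)$ be a germ of a smooth surface in a smooth threefold. Let $\sigma$ be a holomorphic $2$-form on $Y$ whose pullback to $S$ does not vanish at $y$.
\begin{enumerate}
\item Every $g_0\in\mcO_{S,y}$ has a unique extension $g\in\mcO_{Y,y}$ with $\sigma\wedge dg=0$.
\item Let $m,n>0$ be integers, and let $s$ be a meromorphic section of $\omega_Y^{\otimes m}$ with divisor $(n-m)S$. Then there is a unique $h\in\mcO_{Y,y}$ such that
\begin{equation}
\label{eqn:h}
\dv(h)=nS \qquad\text{and}\qquad h\cdot\Big(\sigma\wedge\frac{dh}{mh}\Big)^{\otimes m}=s.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $\sigma$ is a line subbundle of $T_Y$ transverse to $S$. So there are coordinates $(x_1,x_2,t)$ centered at $y$ in which $S=\{t=0\}$ and this kernel is spanned by $\partial_t$. Then $\sigma$ is a unit times $dx_1\wedge dx_2$, and
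\[
\sigma\wedge d\varphi=(\partial_t\varphi)\,\sigma\wedge dt
\]
for every function $\varphi$. This proves (1).

For (2), set $c=n/m>0$. Units of $\mcO_{Y,y}$ have $m$-th roots, so we can write
\[
s=t^n e^m\Big(\sigma\wedge\frac{dt}{t}\Big)^{\otimes m},\qquad e=\sum_{k\ge 0}e_k(x_1,x_2)\,t^k,
\]
where $e$ is a unit. Likewise, the germs with divisor $nS$ are exactly the germs $h=t^nw^m$ with $w$ a unit. For such a germ we have
\[
h\cdot\Big(\sigma\wedge\frac{dh}{mh}\Big)^{\otimes m}=t^n\,(cw+t\,\partial_tw)^m\Big(\sigma\wedge\frac{dt}{t}\Big)^{\otimes m}.
\]
Hence \eqref{eqn:h} holds if and only if $cw+t\,\partial_tw=\zeta e$ for some $m$-th root of unity $\zeta$, that is,
\[
w=\zeta\sum_{k\ge0}\frac{e_k(x_1,x_2)}{c+k}\,t^k.
\]
Since $c>0$, this series converges and defines a unit. The resulting germ $h=t^nw^m$ does not depend on $\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curves}]
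There is a holomorphic $2$-form $\sigma$ on $Y$ whose pullback $\sigma_S$ to $S$ is not identically zero. Otherwise every class in $H^2(Y,\mbQ)$ would restrict to a $(1,1)$-class on $S$. A rational class close to a K\"ahler class would then restrict to a rational K\"ahler class, and $S$ would be projective by Kodaira's theorem.

Let $f\colon S\to C$ be as in (1) of Lemma \ref{lemma:surfaces}. Since $f$ contracts every curve of $S$, we can choose a smooth fiber $F$ which is disjoint from the zeros of $\sigma_S$ and from all components of $G$ and $D$ other than $S$. Let $z$ be a local coordinate on $C$ centered at $f(F)$. Let $s$ be a meromorphic section of $\omega_Y^{\otimes m}$ with divisor $mG$. Near $F$ this divisor is $(n-m)S$ for an integer $n$, and $n>0$ by our assumption on $G$.

We apply Lemma \ref{lemma:local} to $g_0=z\circ f$ and to $s$, at every point of $F$. A solution at one point is also a solution at all nearby points of $F$. By uniqueness, the solutions form two sections over $F$ of the sheaf $\mcO_Y$. Since $F$ is compact, they are the germs of two holomorphic functions $g$ and $h$ on a connected neighborhood $U$ of $F$ in $Y$. After shrinking $U$, we have
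\[
g|_{S\cap U}=z\circ f,\qquad \{h=0\}=S\cap U,\qquad U\cap\Supp D\subseteq S,
\]
and the map $\Phi=(g,h)\colon U\to\mbC^2$ satisfies $\Phi^{-1}(0)=F$ as sets.

Let $U'$ be a relatively compact open neighborhood of $F$ in $U$, and let $\Omega\subseteq\mbC^2$ be a ball around $0$ disjoint from the compact set $\Phi(\partial U')$. Then the restriction
\[
\Phi\colon U'\cap\Phi^{-1}(\Omega)\to\Omega
\]
is proper. It has rank $2$ at a general point, because $g$ is nonconstant, $\sigma\wedge dg=0$ and $\sigma\wedge dh\ne0$. By Sard's theorem and properness, its image contains a small ball of regular values on which the second coordinate does not vanish. Any connected component of the preimage of this ball is disjoint from $\Supp D$, and maps onto the ball by a proper submersion. Its fibers are connected by Ehresmann's theorem.
\end{proof}

\section{Proof of the main theorem}
\label{section:proof}

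It remains to descend $D$ along the family of curves. As mentioned in the introduction, this argument comes from \cite{CHP23}. We give it in full.

\begin{lemma}
\label{lemma:descent}
Let $(Y,\omega)$ be a smooth compact K\"ahler threefold, and let $D$ be an effective nef $\mbQ$-divisor with $D^2\ne0$. Assume that some open subset $U\subseteq Y\setminus\Supp D$ admits a proper holomorphic submersion with connected fibers onto a ball $\Omega\subseteq\mbC^2$. Then $\kappa(Y,D)=2$.
\end{lemma}

\begin{proof}
The fibers of $U\to\Omega$ are smooth connected curves with trivial normal bundle. So $\Omega$ maps injectively to the Douady space of $Y$, and the tangent space at each point of the image has dimension $2$. The image thus lies in an irreducible component of dimension $2$, which is compact by (3) of Theorem \ref{thm:tools}. Let $B$ be a desingularization of this component, and let $Z_0\subseteq Y\times B$ be the pullback of the universal family.

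The morphism $Z_0\to B$ is flat, and its general fiber is a smooth connected curve. Hence $Z_0$ is irreducible, all fibers have dimension one, and $D$ has the same degree on all of them. This degree is zero, since some fibers lie in $U$. As $D$ is nef, it has degree zero on every component of every fiber.

Let $Z$ be the normalization of $Z_0$, with projections $p\colon Z\to Y$ and $q\colon Z\to B$. The image of $p$ contains $U$, so $p$ is surjective and generically finite. The fibers of $q$ are one-dimensional, and they are connected by Stein factorization. Some fiber of $q$ is disjoint from $p^*D$, so every component of $p^*D$ maps onto a curve of $B$.

Let $A$ be the largest effective $\mbQ$-divisor on $B$ with $q^*A\le p^*D$. It exists because the pullbacks of distinct irreducible curves have no common component. Then $R=p^*D-q^*A$ is an effective $\mbQ$-Cartier divisor of degree zero on every curve contracted by $q$. Since the fibers are connected, a fiber which meets $\Supp R$ is contained in it. If $R\ne0$, then a component of $R$ maps onto a curve $C\subseteq B$, and $q^{-1}(C)\subseteq\Supp R$. This contradicts the maximality of $A$. Thus $p^*D=q^*A$.

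If $F$ is a general fiber of $q$, then by Lemma \ref{lemma:nef},
\[
0<(\deg p)\,D^2\cdot\omega=(q^*A)^2\cdot p^*\omega=A^2\,(p^*\omega\cdot F).
\]
So $A$ is effective with $A^2>0$, and $\kappa(B,A)=2$ by Riemann--Roch. The Iitaka dimension is unchanged under pullback by a surjective morphism of normal compact varieties \cite[Theorem 5.13]{Uen75}. Therefore $\kappa(Y,D)=\kappa(B,A)=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Since $Y$ is not projective, Proposition \ref{prop:criterion} provides a component $S$ of $D$ with $a(S)=1$. Its coefficient in $G$ is $>-1$. We conclude by Proposition \ref{prop:curves} and Lemma \ref{lemma:descent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (2) of Theorem \ref{thm:known}, it is enough to prove that $\kappa(X,K_X+\Delta)>0$. By (1) of the same theorem, there is an effective $\mbQ$-Cartier divisor $D_X\sim_{\mbQ}K_X+\Delta$. Let $\pi\colon Y\to X$ be a log resolution of $(X,\Delta+D_X)$ which is a projective morphism, so that $Y$ is K\"ahler. The divisor $D=\pi^*D_X$ is effective and nef, and its components are smooth. We have $D^2\ne0$, since $\nu(X,K_X+\Delta)=2$. Write
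\[
K_Y+\Delta_Y=\pi^*(K_X+\Delta)\sim_{\mbQ}D, \qquad \pi_*\Delta_Y=\Delta.
\]
As $(X,\Delta)$ is lc, the coefficients of $\Delta_Y$ are at most $1$.

Assume that $Y$ is not projective. We have $K_Y\sim_{\mbQ}G:=D-\Delta_Y$, and every component of $D$ has coefficient $>-1$ in $G$. Theorem \ref{thm:smooth} then gives $\kappa(X,K_X+\Delta)=\kappa(Y,D)=2$.

Assume now that $Y$ is projective, and suppose that $\kappa(X,K_X+\Delta)=0$. Let $\Gamma$ be the sum of $\pi_*^{-1}\Delta$ and the reduced exceptional divisor of $\pi$. Then $E=\Gamma-\Delta_Y$ is effective and $\pi$-exceptional, so $K_Y+\Gamma\sim_{\mbQ}D+E$ has Iitaka dimension $0$. By Theorem \ref{thm:projective}, the pair $(Y,\Gamma)$ has a log minimal model $(Y',\Gamma')$ with $K_{Y'}+\Gamma'\sim_{\mbQ}0$. Let $p\colon Z\to Y$ and $q\colon Z\to Y'$ be a common resolution. The effective divisor $q_*p^*(D+E)$ is $\mbQ$-linearly equivalent to $K_{Y'}+\Gamma'$, so it is zero. Thus $p^*D$ is effective, nef and $q$-exceptional. By the negativity lemma \cite[Lemma 3.39]{KM98} it is zero, which contradicts $D^2\ne0$.
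\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:abundance}]
Apply Theorem \ref{thm:main} if $\nu(X,K_X+\Delta)=2$, and (3) of Theorem \ref{thm:known} otherwise.
\end{proof}

\begin{remark}
The hypothesis on $K_Y$ cannot be dropped from Theorem \ref{thm:smooth}. Let $T$ be a two-dimensional torus with $a(T)=1$ and with algebraic reduction $T\to C$. Let $\mcE$ be an extension of $\mcO_T$ by $\mcO_T$ which does not split on the fibers of $T\to C$. On $Y=\mbP(\mcE)$, let $S$ be the section given by the quotient $\mcE\to\mcO_T$, and let $P$ be a fiber of $Y\to C$. Then $D=S+P$ is nef and $D^2=2S\cdot P\neq0$. However, $P$ is the ruled surface of Serre's example, on which $S|_P$ has Iitaka dimension $0$. So $\kappa(Y,D)=1$. Here $K_Y\sim-2S$, which corresponds to $c=-1$ in the proof of Lemma \ref{lemma:local}, and the denominator $c+k$ vanishes for $k=1$.
\end{remark}

\end{document}
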